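\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\hT}{\widehat{\mathcal T}}
\newcommand{\hd}{\widehat\delta}

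\title{Panel Quantile Regression with Two-Way Effects,\\ Dynamics and Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the limit distribution of the unsmoothed quantile regression
estimator with individual and time effects in panels that may be dynamic,
nonstationary, unbalanced, and dependent both over time and across
individuals. When $n$ and $T$ are of the same order, the slope estimator is
asymptotically normal, with a bias that can be as large as its standard
deviation. The bias is a sum of one explicit term for each individual and one
for each period. A plug-in correction removes it and gives valid confidence
intervals without homogeneity in either dimension. In the panel
autoregression, the formula is a quantile version of the Nickell bias, equal
to $-(1+\beta_0)/T$ at every quantile under Gaussian errors. The proof
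treats the observations that the fit does not interpolate by a second-order
Stein identity. The interpolated observations form a spanning tree, which we
compare with a uniform one by a switching argument.
\end{abstract}

\section{Introduction}

Quantile regression (Koenker and Bassett, 1978) is usually applied to panel
data with individual effects, following Koenker (2004), and often with time
effects as well. The panels concerned are seldom static or stationary. In
studies of growth-at-risk (Adrian et al., 2022), for example, the outcome
depends on its own past, shocks are correlated across neighbouring
countries, their dispersion changes over the sample, and some observations
are missing. The estimator is a linear program that is easily solved in all
these cases. Its sampling distribution, however, is not known in them.

The obstacle is the incidental parameter problem of Neyman and Scott (1948).
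For smooth criteria, the resulting bias is well understood when $n$ and $T$
are comparable: see Hahn and Newey (2004) for static models, Hahn and
Kuersteiner (2011) for dynamic ones, and Fern\'andez-Val and Weidner (2016)
for two-way effects with predetermined regressors and no stationarity. For
the check loss, Kato et al.\ (2012) and Galvao et al.\ (2020) need $n/T\to0$,
and Galvao and Kato (2016) smooth the criterion. Three recent papers reach
comparable $n$ and $T$ without smoothing. Arellano et al.\ (2026) treat
individual effects with observations that are i.i.d.\ over time. Chiang and
Wu (2026) allow stationary serial dependence but exclude lagged outcomes,
and they list two-way effects, dynamic panels and laws that change over time
among the open problems. Chiang, Galvao, Wei and Wu (2026) add time effects,
for independent individuals whose regressors and errors are i.i.d.\ over
time.

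This paper solves these three problems together, for $n$ and $T$ of the same
order, and also allows dependence across individuals and missing cells. We
make two theoretical contributions. First, Theorem~\ref{thm:main} gives a
linear expansion and a Gaussian approximation for the exact two-way
estimator. Each individual and each period adds one term to the bias. That
term depends on the variance of the sum of the quantile scores in the
corresponding row or column of the panel, and on the covariances between
regressors and scores within it. Theorem~\ref{thm:oneway} gives the same
result for the one-way estimator. Second, we verify the assumptions for
heteroskedastic autoregressions with time-varying laws, and obtain the
quantile analogue of the bias of Nickell (1981) in closed form
(Corollary~\ref{cor:nickell}). Table~\ref{tab:lit} compares the settings.

\begin{table}[ht]
\centering\small
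\caption{Limit theory for the unsmoothed estimator with comparable $n$ and $T$}
\label{tab:lit}
\begin{tabular}{@{}lllll@{}}
\toprule
Reference & Effects & Over time & Individuals & Lagged $y$\\
\midrule
Arellano et al.\ (2026) & one-way & i.i.d. & independent & no\\
Chiang and Wu (2026) & one-way & stationary, dependent & independent & no\\
Chiang, Galvao, Wei and Wu & two-way & i.i.d. & independent & no\\
This paper & both & nonstationary, dependent & dependent & yes\\
\bottomrule
\end{tabular}

\smallskip
\parbox{0.93\textwidth}{\footnotesize The regularity conditions are not
nested. The first two papers also allow $n/T\to\infty$ under independence
over time.}
\end{table}

The earlier arguments do not extend to this setting. The one-way papers use
the fact that each fitted effect is an order statistic. The two-way paper
uses the fact that, given the errors, the regressors are independent, with a
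conditional mean that does not change over time. Lagged outcomes are
functions of the errors, so nothing is left to average once the errors are
given. We use two other devices. The first is an integration by parts against
the joint density of all the errors. It turns the discontinuous score of the
non-interpolated observations into a Lipschitz function of the fitted
effects, with an error whose variance can be computed. The underlying
identity goes back to Stein (1981), and Bellec and Zhang (2021) develop its
second-order form. The second device concerns the $n+T-1$ interpolated
observations, whose total contribution could be as large as the bias. They
form a spanning tree of the graph of individuals and periods. We show that
any property that is sufficiently unlikely for a uniform spanning tree of a
suitable subgraph is also unlikely for this tree. The proof uses switchings
in the style of McKay (1984). A related description of optimal bases, for the
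assignment problem with i.i.d.\ costs, appears in Bell and Frieze (2023).

For practice, we give a plug-in bias correction and a covariance estimator
that are valid under the same assumptions (Theorem~\ref{thm:feasible}). They
do not require different parts of the panel to have the same bias, as the
split-panel jackknife of Dhaene and Jochmans (2015) does.

Other approaches to related models include instrumental variables for dynamic
quantile panels (Galvao, 2011) and two-way distribution regression
(Chernozhukov et al., 2024). Franguridi et al.\ (2020) study the
second-order bias of quantile regression with a fixed number of regressors,
where the interpolated observations also need separate treatment.

Section~\ref{sec:model} states the model and assumptions,
Section~\ref{sec:theory} the limit theory and Section~\ref{sec:inference}
the feasible procedure. Section~\ref{sec:examples} treats dynamic and
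spatially dependent examples, and Section~\ref{sec:conclusion} concludes.
All proofs are in the Appendix.

\subsection*{Notation}

We write $\norm\cdot$, $\norm\cdot_1$ and $\norm\cdot_\infty$ for the
Euclidean, $\ell^1$ and maximum norms of a vector, $\norm\cdot_{L^q}$ for the
$L^q$ norm and $\norm\cdot_{\rm F}$ for the Frobenius norm. The constants $c$,
$C$ and $\varrho\in(0,1)$ do not depend on $n$, $T$ or the cell, and $c$ and
$C$ may change between uses. The relation $X\prec r$, or $X=O_\prec(r)$,
means that $\Prb(|X|>T^\epsilon r)\to0$ for every $\epsilon>0$. When $X$
carries an index, it refers to the maximum over that index. Finally,
$d_{\rm K}$ is the Kolmogorov distance and $\Phi$ the standard normal
distribution function.

\section{Model, Estimator and Assumptions}\label{sec:model}

\subsection{Model and Estimator}

We observe $(y_j,x_j)\in\R\times\R^p$, with $p$ fixed, for the cells $j=(i,t)$
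of a deterministic set $\cD\subseteq\{1,\ldots,n\}\times\{1,\ldots,T\}$, and
put $N=|\cD|$. A \emph{row} consists of the cells of one individual and a
\emph{column} of those of one period. Both are called \emph{lines}, and $\cL$
is the set of lines. An array $\delta\in\R^\cD$ is \emph{additive} if
$\delta_{it}=\theta_i+\theta_t$ for some $\theta\in\R^\cL$. We then write
$\delta=W\theta$, and $\cA$ is the space of additive arrays. For a fixed
$\tau\in(0,1)$, the model is
\begin{equation}\label{eq:model}
 y_{it}=\alpha_{i0}+\gamma_{t0}+x_{it}'\beta_0+u_{it},\qquad
 \Prb(u_{it}\le0\mid x_{it})=\tau,
\end{equation}
and the estimator is any measurable selection
\begin{equation}\label{eq:est}
 (\widehat\alpha,\widehat\gamma,\widehat\beta)\in\arg\min_{\alpha,\gamma,\beta}
 \sum_{(i,t)\in\cD}\rho(y_{it}-\alpha_i-\gamma_t-x_{it}'\beta).
\end{equation}
Here $\rho(v)=v\psi(v)$ and $\psi(v)=\tau-\ind(v\le0)$. We write
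$\psi_j=\psi(u_j)$. The effects are fixed parameters, and the law of the
panel may change with $n$ and $T$.

\subsection{Assumptions}

\begin{assumption}[Design]\label{a:design}
$n,T\to\infty$ with $c\le n/T\le C$. Any two individuals are both observed
in at least $cT$ periods, and any two periods have at least $cn$ observed
individuals in common.
\end{assumption}

Individuals carry a metric, which may take the value $\infty$, whose balls of
radius $r$ have at most $C(1+r)^C$ elements. The distance $|j-k|$ between
$j=(i,t)$ and $k=(i',t')$ is the distance between $i$ and $i'$ plus $|t-t'|$.

\begin{assumption}[Feedback and smoothness]\label{a:smooth}
There is a $\sigma$-field $\cV$ such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item $x_j=x_j^0+\sum_{k\ne j}J_{jk}u_k$, where $x_j^0$ and $J_{jk}$ are
$\cV$-measurable and $\norm{J_{jk}}\le C\varrho^{|j-k|}$.
\item Given $\cV$, the vector $u=(u_j)_{j\in\cD}$ has a positive, twice
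continuously differentiable density $\pi$. With $s_j=\partial_j\log\pi(u)$
and some $\epsilon_0>0$, the variables
\[
 M_j=\norm{x_j}+|s_j|+\sup_{\norm v_\infty\le\epsilon_0}
 \sum_k|\partial_j\partial_k\log\pi(u+v)|
\]
satisfy $\E M_j^q\le C_q$ for every $q$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Short-range dependence]\label{a:dep}
The vectors $Y_j=(u_j,x_j,s_j)$ are functions of independent innovations
$\eta_{it}$, $1\le i\le n$, $t\in\mathbb Z$. If $Y_j^{*r}$ is $Y_j$ with all
innovations farther than $r$ from $j$ replaced by independent copies, then
$\E\min\{1,\norm{Y_j-Y_j^{*r}}\}\le C\varrho^r$.
\end{assumption}

\begin{assumption}[Non-degeneracy]\label{a:nondeg}
The density of $u_j$ at zero is at least $c$, and so is the density of
$(u_j,u_k)$ at the origin for distinct cells of one line. The matrices
$\Gamma$ and $\Lambda$ in \eqref{eq:matrices} have eigenvalues at least $c$.
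\end{assumption}

Assumption~\ref{a:smooth}(a) sorts the regressors into two groups. Lagged
outcomes are linear in past errors and enter through the sum. The other
regressors are placed in $\cV$. They may be discrete, and they may respond to
past errors if the response is noisy enough to leave $\pi$ smooth. The errors
need moments only if they enter the regressors. The law of $u_j$ given
\emph{later regressors} may be degenerate, which is what condition (b) in the
dependence assumption of Chiang and Wu (2026) rules out. We also need no
counterpart of their local limit condition (d). On the other hand, we require
smoothness on the whole space, whereas they require it only near zero.

Assumption~\ref{a:dep} is a coupling condition in the spirit of Wu (2005),
close to near-epoch dependence for random fields (Jenish and Prucha, 2012).
Infinite distances give independent individuals. No stationarity is imposed,
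so the laws may depend in any way on the individual and time effects.

\subsection{Bias and Covariance}

Let $f_j(\cdot\mid x)$ be the density of $u_j$ given $x_j=x$ and
$f_j=\E f_j(0\mid x_j)$. Put $z_j=x_j-\mu_j$, where $\mu$ is the
deterministic array, additive in each coordinate, for which
\begin{equation}\label{eq:orth}
 \sum_{j\in L}\E\{f_j(0\mid x_j)z_j\}=0\qquad\text{for every line }L.
\end{equation}
Define
\begin{equation}\label{eq:matrices}
 \Gamma=\frac1N\sum_j\E\{f_j(0\mid x_j)z_jz_j'\},\qquad
 \Lambda=\frac1N\Var\Bigl(\sum_jz_j\psi_j\Bigr),\qquad
 \Omega=\Gamma^{-1}\Lambda\Gamma^{-1}.
\end{equation}
For distinct cells $j$ and $k$ and a line $L$, let
\[
 c_j=\E\{f_j'(0\mid x_j)z_j\},\quad
 \zeta_{jk}=f_j\E(z_j\psi_k\mid u_j=0),\quad
 F_L=\sum_{j\in L}f_j,\quad V_L=\Var\Bigl(\sum_{j\in L}\psi_j\Bigr).
\]
The bias is determined by
\begin{equation}\label{eq:bias}
 b=\sum_{L\in\cL}b_L,\qquad
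 b_L=-\frac{V_L}{2F_L^2}\sum_{j\in L}c_j-\frac1{F_L}\sum_{j,k\in L,\ j\ne k}\zeta_{jk}.
\end{equation}
The vectors $b_L$ and the matrices $\Gamma$ and $\Lambda$ are bounded, by
Lemmas~\ref{l:dens}--\ref{l:dep}, but they need not converge.

\section{Asymptotic Theory}\label{sec:theory}

\begin{theorem}[Two-way effects]\label{thm:main}
Under Assumptions~\ref{a:design}--\ref{a:nondeg},
\begin{equation}\label{eq:expansion}
 \widehat\beta-\beta_0=\Gamma^{-1}\frac1N\sum_{j\in\cD}z_j\psi_j
 +\frac{\Gamma^{-1}b}N+o_p(N^{-1/2}),
\end{equation}
and the law of $\sqrt N(\widehat\beta-\beta_0)$ is within $o(1)$, in
$d_{\rm K}$, of the normal law with mean $\Gamma^{-1}b/\sqrt N$ and covariance
matrix $\Omega$.
\end{theorem}

In a balanced panel, the rows contribute a bias of order $T^{-1}$ and the
columns one of order $n^{-1}$. Both are of the order of the standard
deviation.

\begin{theorem}[One-way effects]\label{thm:oneway}
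Suppose that the time effects are dropped from \eqref{eq:model} and
\eqref{eq:est}. Then Theorems~\ref{thm:main} and~\ref{thm:feasible} hold with
$\cL$ the set of rows and $\cA$ the space of arrays that are constant on
each row.
\end{theorem}

\begin{remark}[Comparison with existing formulas]
In a balanced panel with independent individuals and i.i.d.\ periods,
$\zeta_{jk}=0$ and $V_L=\tau(1-\tau)|L|$, and \eqref{eq:bias} gives the two
bias terms of Chiang, Galvao, Wei and Wu (2026). In a stationary one-way
panel, $V_L/T$ tends to the long-run variance of the score, and $b_L$ tends to
the bias coefficient of Chiang and Wu (2026). Dependence across individuals
acts on the columns as serial dependence acts on the rows. It changes $V_L$,
and it adds a term whenever one individual's regressor is correlated with
another's error in the same period. \hfill$\lozenge$
\end{remark}

\begin{remark}[Outline of the argument]
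Fix $d=\beta-\beta_0$ of order $T^{-1}$ and let $e_j=u_j-z_j'd$. Let $\hd$ be
the additive fit to $e$, $a$ the dual solution and $\hT$ the set of
interpolated cells. The profiled score is
\begin{equation}\label{eq:split}
 \sum_jz_ja_j=\sum_jz_j\psi(e_j)
 +\sum_jz_j\{a_j\ind(j\notin\hT)-\psi(e_j)\}+\sum_{j\in\hT}z_ja_j,
\end{equation}
and we need each term up to $o_p(T)$. The first is an ordinary sum.

\emph{Integration by parts.} The second term is, up to a small error, the
divergence of the vector field $e\mapsto z_j\{\rho(e_j-\hd_j)-\rho(e_j)\}$.
Stein's identity replaces it by the inner product of the field with
$-\nabla\log\pi$. The variance of the error is governed by the trace of the
squared Jacobian of the field. The Jacobian has many entries of order one,
but it is block triangular apart from small terms: only interpolated cells
move the fit, and they have zero residual. Hence only its diagonal matters.
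What remains is Lipschitz in $\hd$, so a crude linear approximation of $\hd$
suffices to evaluate it, and it equals $b+o_p(T)$.

\emph{The spanning tree.} In the third term, $a_j$ is determined by the
vertices below the edge $j$ in the tree $\hT$. We show that $\hT$ can be
exchanged for any other tree with moderate degrees on the cells with small
errors, at a cost of $\exp\{O(T^{0.951})\}$ in probability. In a uniform
tree, a vertex chooses its parent almost independently of its descendants,
and \eqref{eq:orth} makes the term negligible, with an exceptional
probability small enough to absorb that cost.

\emph{Convexity.} As in Chiang and Wu (2026), convexity carries the expansion
from fixed $d$ to the minimiser. \hfill$\lozenge$
\end{remark}

\section{Bias Correction and Inference}\label{sec:inference}

\begin{assumption}[Kernel, bandwidth and truncation]\label{a:kernel}
$K$ is a symmetric, compactly supported, twice continuously differentiable
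probability density. The bandwidth is $h=C_hT^{-\nu}$ with $C_h>0$ and
$0<\nu<1/12$. The truncation distance satisfies $r\to\infty$ and
$r\le(\log T)^2$.
\end{assumption}

Let $\widehat u_j$ be the residuals from \eqref{eq:est}, and put
$\widehat\psi_j=\psi(\widehat u_j)$, $K_j=K(\widehat u_j/h)/h$ and
$\dot K_j=-K'(\widehat u_j/h)/h^2$. Let $\widehat z_j=x_j-\widehat\mu_j$ be
the residuals from the least-squares regression of $x_j$ on the effects with
weights $K_j$. Write $j\sim k$ if $|j-k|\le r$, and define
\begin{gather*}
 \widehat F_L=\sum_{j\in L}K_j,\qquad
 \widehat V_L=\sum_{j,k\in L,\ j\sim k}\widehat\psi_j\widehat\psi_k,\\
 \widehat b=-\sum_{L\in\cL}\Bigl\{\frac{\widehat V_L}{2\widehat F_L^2}
 \sum_{j\in L}\dot K_j\widehat z_j+\frac1{\widehat F_L}
 \sum_{j,k\in L,\ j\sim k,\ j\ne k}K_j\widehat z_j\widehat\psi_k\Bigr\},\\
 \widehat\Gamma=\frac1N\sum_jK_j\widehat z_j\widehat z_j',\qquad
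 \widehat\Lambda=\frac1N\sum_{j\sim k}\widehat z_j\widehat z_k'\widehat\psi_j\widehat\psi_k,
 \qquad \widehat\Omega=\widehat\Gamma^{-1}\widehat\Lambda\widehat\Gamma^{-1}.
\end{gather*}
The matrix $\widehat\Lambda$ is of the type proposed by Conley (1999). Any
quantity that is undefined in a given sample may be set arbitrarily. The
corrected estimator is
$\widehat\beta_{\rm BC}=\widehat\beta-\widehat\Gamma^{-1}\widehat b/N$.

\begin{theorem}[Feasible inference]\label{thm:feasible}
Under Assumptions~\ref{a:design}--\ref{a:kernel}, $\widehat b-b=o_p(T)$,
$\widehat\Gamma-\Gamma=o_p(1)$ and $\widehat\Lambda-\Lambda=o_p(1)$. For every
fixed $v\ne0$,
\[
 \sqrt N\,v'(\widehat\beta_{\rm BC}-\beta_0)\big/(v'\widehat\Omega v)^{1/2}
\]
converges in distribution to the standard normal law.
\end{theorem}

\section{Dynamic and Dependent Panels}\label{sec:examples}

We verify the assumptions in two classes of balanced panels. In both, each
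cell may have its own law.

\begin{proposition}[Examples]\label{prop:examples}
Assumptions~\ref{a:smooth} and~\ref{a:dep} and the density bounds of
Assumption~\ref{a:nondeg} hold in each of the following models.
\begin{enumerate}[label=(\roman*)]
\item \emph{Autoregression.} The regressor is $x_{it}=(y_{i,t-1},w_{it}')'$,
the effects are bounded, and
$u_{it}=\sigma_{it}(y_{i,t-1},w_{it})\varepsilon_{it}$. The variables
$y_{i0}$, $w_{it}$ and $\varepsilon_{it}$ are all independent, with uniformly
bounded moments of every order. Each $\varepsilon_{it}$ has $\tau$-quantile
zero and a positive $C^2$ density $g_{it}$ with $g_{it}(0)\ge c$ and
$|(\log g_{it})'(0)|+|(\log g_{it})''|\le C$. The functions
$\sigma_{it}\in[c,C]$ are $C^2$ in $y$ with uniformly bounded derivatives.
The coefficient $\beta_{01}$ of the lag satisfies
$|\beta_{01}|+\sup|\partial_y\sigma_{it}|\cdot\sup\E|\varepsilon_{it}|\le\varrho$.
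\item \emph{Space--time dependence.} The $x_j$ are independent, with
uniformly bounded moments of every order, and
$u_j=\sigma_j(x_j)\{Z_j-\Phi^{-1}(\tau)\}$ with $\sigma_j\in[c,C]$. Here
$Z=B\xi$ has unit variances, $\xi$ is a standard normal array independent of
the regressors, and $|B_{jk}|+|(B^{-1})_{jk}|\le C\varrho^{|j-k|}$.
\end{enumerate}
\end{proposition}

\begin{corollary}[The Nickell bias at a quantile]\label{cor:nickell}
In model (i), let $x_{it}=y_{i,t-1}$, let the $u_{it}=\varepsilon_{it}$ be
i.i.d.\ with density $g$ and variance $\sigma^2$, and let $c\le n/T\le C$.
Then
\[
 \sqrt{nT}\Bigl\{\widehat\beta-\beta_0+\frac{1+\beta_0}T\,
 \frac{\E\rho(u_{11})}{g(0)\sigma^2}\Bigr\}
\]
is asymptotically normal with mean zero and variance
$\tau(1-\tau)(1-\beta_0^2)/\{g(0)^2\sigma^2\}$. If the errors are Gaussian,
then $\E\rho(u_{11})=g(0)\sigma^2$ for every $\tau$.
\end{corollary}

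With Gaussian errors, the bias is thus $-(1+\beta_0)/T$ at every quantile, the
same as the leading bias of least squares (Nickell, 1981; Hahn and Moon,
2006). With other errors it is still negative, but its size generally depends
on the quantile. Uncorrected estimates can then suggest that persistence
varies across quantiles when it does not.

\section{Conclusion}\label{sec:conclusion}

The exact quantile regression estimator with two-way effects has an explicit
and correctable bias under lagged outcomes, nonstationarity, missing cells and
short-range dependence in both dimensions. The theory has limits. It requires
$n$ and $T$ of the same order, a dense design, geometrically decaying
dependence and lags that enter linearly. The results are asymptotic, and we
have not studied the finite-sample performance of the correction. The
integration by parts makes little use of the two-way structure. For other
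patterns of effects, the main open question is the contribution of the
interpolated observations, which need no longer form a tree.

\appendix
\section{Proofs for Section~\ref{sec:theory}}

Throughout, $\kappa=T^{-1/5}$, and $N\asymp T^2$ by
Assumption~\ref{a:design}. Vector identities are proved one coordinate at a
time. We then write $z_j$ for that coordinate, except in $z_j'd$ and
$z_jz_j'$, and we put $\omega_j=z_js_j$ and $e_j=e_j(d)=u_j-z_j'd$.

\subsection{Preliminary Bounds}

Let $\cG_j$ be generated by $\cV$ and the errors other than $u_j$, and let
$q_j$ be the density of $u_j$ given $\cG_j$. Since $x_j$ and $\psi_k$,
$k\ne j$, are $\cG_j$-measurable,
\[
 f_j=\E q_j(0),\qquad c_j=\E\{q_j'(0)z_j\},\qquad
 \zeta_{jk}=\E\{q_j(0)z_j\psi_k\}.
\]
With $m_j=\E\{q_j(0)z_j\}$, condition \eqref{eq:orth} reads $W'm=0$.

\begin{lemma}[Densities]\label{l:dens}
We have $\E(s_j\mid\cG_j)=0$ and
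$q_j(v)=\E\{s_j\ind(u_j\le v)\mid\cG_j\}$. There are $\cG_j$-measurable
$\bar q_j$, with uniformly bounded moments of every order, such that
$|q_j|+|q_j'|\le\bar q_j$ and $|q_j'(v)-q_j'(w)|\le\bar q_j|v-w|^{1/2}$. The
densities $f_{jk}$ of $(u_j,u_k)$, $j\ne k$, are uniformly bounded and
uniformly H\"older continuous of every order below one.
\end{lemma}

\begin{proof}
As functions of $u_j$, $q_j'=s_jq_j$ and $q_j''=(s_j^2+\partial_js_j)q_j$, and
both are integrable almost surely. So $q_j$ and $q_j'$ vanish at $\pm\infty$.
This gives the two identities and
$q_j'(v)=\E\{(s_j^2+\partial_js_j)\ind(u_j\le v)\mid\cG_j\}$. The bounds
follow, the last by the Cauchy--Schwarz inequality. Two integrations by parts
give likewise
$f_{jk}(v,w)=\E\{(s_js_k+\partial_js_k)\ind(u_j\le v,u_k\le w)\}$. H\"older's
inequality and the bounded marginal densities complete the proof.
\end{proof}

Let $F=\operatorname{diag}(f_j)$ and $P=W(W'FW)^+W'$, so that $P$ is symmetric
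and $PF$ is the identity on $\cA$.

\begin{lemma}[Additive arrays]\label{l:add}
\begin{enumerate}[label=(\roman*)]
\item Every $\delta\in\cA$ equals $W\theta$ for some $\theta$ with
$\norm\theta_1\le C\norm\delta_1/T$.
\item Let $k_j\ge0$ be weights whose line sums lie in $[cT,CT]$, with
$\sum_tk_{it}k_{i't}\ge cT$ for all $i,i'$. Then every $\delta\in\cA$
satisfies $\norm\delta_\infty\le CT^{-1}\max_L|\sum_{j\in L}k_j\delta_j|$.
\item $P_{jk}=\sum_{L\ni j,k}F_L^{-1}+O(T^{-2})$. Hence $P$ has bounded
absolute row sums, $\norm P_{\rm F}^2=O(T)$, and $\mu$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Normalise the row effects to sum to zero. Averaging
$|\theta_i-\theta_{i'}|\le|\delta_{it}|+|\delta_{i't}|$ over the common
periods, and then over $i'$, gives
$|\theta_i|\le CT^{-1}(\sum_t|\delta_{it}|+\norm\delta_1/n)$. Now sum over
$i$, and use $|\theta_t|\le CT^{-1}\sum_i(|\delta_{it}|+|\theta_i|)$.

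(ii) Let $B$ be the maximum in the statement. Each $\theta_t$ is minus a
weighted average of the $\theta_i$, up to $O(B/T)$, and conversely. Hence
$\theta_i=\sum_{i'}p_{ii'}\theta_{i'}+O(B/T)$, where $(p_{ii'})$ is a
stochastic matrix with entries at least $c/n$. Such a matrix shrinks the range
of a vector by the factor $1-c$. So the row effects have range $O(B/T)$, and
the first relation gives $\theta_i+\theta_t=O(B/T)$.

(iii) The $k$th column of $P$ is additive, and its $f$-weighted sum over $L$
is $\ind(k\in L)$. The array $j\mapsto\sum_{L\ni j,k}F_L^{-1}$ is additive and
has the same weighted line sums up to $O(T^{-1})$. Apply (ii) to the
difference. Finally, $\mu=P(\E\{q_j(0)x_j\})_j$.
\end{proof}

Call an array \emph{regular} if its $j$th entry is a fixed polynomial in
$(z_j,s_j)$ times a function of $u_j$ or $e_j$, or is a difference of two such
products. The function must be bounded by $C$ and, apart from a bounded number
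of jumps, Lipschitz with constant at most $T$, and $\norm d\le1$. We use the
identity of Knight (1998),
\[
 \rho(u_j-v)-\rho(u_j)=-v\psi_j+R_j(v),\qquad
 R_j(v)=\int_0^v\{\ind(u_j\le w)-\ind(u_j\le0)\}\,dw,
\]
and write
$\cA(r_1,r_\infty)=\{W\theta:\norm\theta_1\le r_1,\ \norm{W\theta}_\infty\le r_\infty\}$.

\begin{lemma}[Dependence]\label{l:dep}
\begin{enumerate}[label=(\roman*)]
\item If $\xi$ and $\xi'$ are among the arrays $\psi_j$, $z_j\psi_j$,
$\omega_j$ and $\omega_j\psi_j$, then
$|\Cov(\xi_j,\xi_k')|\le C\varrho_1^{|j-k|}$ for some $\varrho_1<1$.
\item For regular $\xi$, $\mathcal J\subseteq\cD$ and $q\ge2$,
\[
 \Bigl\|\sum_{j\in\mathcal J}(\xi_j-\E\xi_j)\Bigr\|_{L^q}
 \le T^{o(1)}|\mathcal J|^{1/2}\max_j\norm{\xi_j}_{L^q}+O(T^{-1}).
\]
Hence all line sums of a regular array are within $O_\prec(T^{1/2})$ of their
means. The same holds for sums of products of two regular arrays, either along
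two parallel lines or over pairs $(j,k)$ with $j$ in a line and
$|j-k|\le(\log T)^2$.
\item For centred regular $\xi$ and $\xi'$ and a deterministic matrix $A$ with
bounded entries,
$\Var(\sum_{j,k}A_{jk}\xi_j\xi'_k)\le T^{o(1)}\norm A_{\rm F}^2+O(1)$.
\item For $\xi_j=1$ or $\xi_j=\omega_j$, $1\le r_1\le T$ and
$r_\infty\in\{\kappa,\infty\}$,
\[
 \sup_{\delta\in\cA(r_1,r_\infty)}
 \Bigl|\sum_j\{\xi_jR_j(\delta_j)-\E\,\xi_jR_j(\delta_j)\}\Bigr|
 \prec r_1\{T\min(r_\infty,1)\}^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Use a separate independent copy of the innovations for each $j$. Then
$Y_j^{*r}$ has the law of $Y_j$, and groups of cells more than $2r$ apart have
independent coupled variables. By Markov's inequality and the bounded
densities, outside an event of probability $O(\varrho^{r/2})$ the variables
$Y_j$ and $Y_j^{*r}$ are within $\varrho^{r/2}$ of each other and lie on the
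same side of each jump. H\"older's inequality with $r$ just below $|j-k|/2$
gives (i).

For the rest, take $r=(\log T)^2$. Coupling then changes every quantity in
(ii)--(iv) by less than any power of $T$, in every $L^q$, so we work with the
coupled variables. Colour the cells with $(\log T)^C$ colours so that cells of
one colour are more than $4r$ apart. In each sum in (ii), the summands indexed
by cells $j$ of one colour are independent. The Marcinkiewicz--Zygmund
inequality gives the moment bounds, and a union bound with $q$ large gives
uniformity over lines.

(iii) Since the variables are centred, $\Cov(\xi_j\xi_k',\xi_l\xi_{l'}')$
vanishes unless $j$ and $k$ are within $6r$ of $l$ and $l'$, in one of the two
orders. Now use $2|A_{jk}A_{ll'}|\le A_{jk}^2+A_{ll'}^2$.

(iv) On $[-r_\infty,r_\infty]$, the function $\xi_jR_j$ vanishes at zero and
is Lipschitz with constant $\lambda_j=|\xi_j|\ind(|u_j|\le r_\infty)$. Within
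one colour, symmetrise with independent signs $\epsilon_j$ and apply the
contraction inequality (Ledoux and Talagrand, 1991, Theorem~4.12), which
replaces such functions by $v\mapsto\lambda_jv$ at the cost of a factor two.
The expected supremum is at most
\[
 C\,\E\sup_{\norm\theta_1\le r_1}\Bigl|\sum_j\epsilon_j\lambda_j(W\theta)_j\Bigr|
 \le Cr_1(\log T)^{1/2}\,\E\max_L\Bigl(\sum_{j\in L}\lambda_j^2\Bigr)^{1/2}.
\]
By (ii) and the moment bounds, the last expectation is at most
$T^{o(1)}\{T\min(r_\infty,1)\}^{1/2}$. Now sum over the colours.
\end{proof}

\subsection{Basic Solutions and the Key Lemmas}

Regard the lines as the vertices, and the cells as the edges, of a connected
bipartite graph, and fix a row $o$ as its root. The number of cells in the
line $v$ is $|v|$. In a spanning tree, let $j(v)$ be the edge from $v\ne o$
towards the root, and let $S_v$ consist of $v$ and its descendants.

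\begin{lemma}[Basic solutions]\label{l:basic}
There are deterministic numbers $\bar a(v,S)\in[\tau-1,\tau]$, for
$v\in S\not\ni o$, and integers $n_v(\cT)$, for spanning trees $\cT$, with
the following properties. The $n_v(\cT)$ have equal totals over rows and over
columns, and $|n_v(\cT)-\tau|v||\le\deg_\cT(v)$. There is also a continuous,
piecewise linear map $\hd:\R^\cD\to\cA$ such that, for almost every $e$:
\begin{enumerate}[label=(\roman*)]
\item There is exactly one spanning tree $\hT$ for which the additive array
interpolating $e$ on $\hT$ leaves $n_v(\hT)$ negative residuals at every
vertex $v$. This array is $\hd(e)$, and its residuals off $\hT$ are non-zero.
\item Put $a_j=\psi(e_j-\hd_j)$ off $\hT$ and $a_{j(v)}=\bar a(v,S_v)$ on
$\hT$. Then $W'a=0$. Hence $\hd$ minimises $\sum_j\rho(e_j-\delta_j)$ over
$\cA$, and $a$ maximises $a'e$ subject to $W'a=0$ and
$a\in[\tau-1,\tau]^\cD$.
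\item $|\partial\hd_k/\partial e_j|\le\ind(j\in\hT)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We perturb the dual problem. Let $\varsigma_v=1$ for rows and $-1$ for
columns. Choose $g$ such that $\sum_{v\in S}\varsigma_vg_v$ vanishes for
$S=\cL$ and for no other non-empty $S$. For small $\epsilon>0$, put
$\lambda_v=\tau|v|+\epsilon g_v$ and minimise $\varpi'e$ over the polytope
$\{\varpi\in[0,1]^\cD:W'\varpi=\lambda\}$. The polytope is non-empty because
$g$ is in the range of $W'$.

For non-empty $S\ne\cL$, the number $\sum_{v\in S}\varsigma_v\lambda_v$ is not
an integer, and it is a signed sum of the $\varpi_j$ over the edges leaving
$S$. So the edges with $0<\varpi_j<1$ connect all vertices. At an extreme
point they contain no cycle, and thus form a spanning tree $\cT$. Taking
$S=S_v$ shows that $\varpi_{j(v)}$ is the fractional part of
$\varsigma_v\sum_{w\in S_v}\varsigma_w\lambda_w$.

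Conversely, for any spanning tree, define $\varpi$ on $\cT$ by this formula,
and let $n_v(\cT)=\lambda_v-\sum_{j\in\cT,\,j\ni v}\varpi_j$. Induction from
the leaves shows that these are integers. They are continuous in small
$\epsilon>0$, and so do not depend on it. The extreme points with tree $\cT$
are exactly the completions by zeros and ones that have $n_v(\cT)$ ones at each
$v$.

By complementary slackness, such a point is optimal if and only if the fit
interpolating $e$ on $\cT$ has residuals $\le0$ at its ones and $\ge0$ at its
zeros. These conditions define closed cones that cover $\R^\cD$ and have
disjoint interiors. Where two cones meet, their fits agree, because every
optimal fit interpolates $e$ on the tree of every optimal extreme point. This
defines $\hd$ and proves (i). Letting $\epsilon\downarrow0$ in
$a=\tau-\varpi$ defines $\bar a$ and gives $W'a=0$. Since $a_j$ is a
subgradient of $\rho$ at $e_j-\hd_j$, (ii) follows. Finally, $\hd_k$ is the
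alternating sum of $e$ along the path in $\hT$ that joins the ends of $k$,
which gives (iii).
\end{proof}

In the next three lemmas, $C_0$ is any fixed constant.

\begin{lemma}[Fitted effects]\label{l:fit}
Uniformly over $\norm d\le C_0/T$ and over all minimisers $\delta\in\cA$ of
$\sum_j\rho(e_j(d)-\delta_j)$,
\[
 \norm\delta_1\prec T^{3/2},\qquad\norm\delta_\infty\prec T^{-1/4},\qquad
 \norm{\delta-P\psi}^2=o_p(T).
\]
Moreover, $\norm{P\psi}^2=O_p(T)$.
\end{lemma}

The approximation of the fit by $P\psi$ is also the first step of Chiang,
Galvao, Wei and Wu (2026) in the independent case. In the following two
lemmas, $d$ is deterministic with $\norm d\le C_0/T$, and $\hd$, $\hT$ and $a$
are those of Lemma~\ref{l:basic} at $e(d)$.

\begin{lemma}[Non-interpolated cells]\label{l:stein}
$\sum_jz_j\{a_j\ind(j\notin\hT)-\psi(e_j)\}=b+o_p(T)$.
\end{lemma}

\begin{lemma}[Interpolated cells]\label{l:tree}
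$\sum_{j\in\hT}z_ja_j=o_p(T)$.
\end{lemma}

\subsection{Proof of Lemma~\ref{l:fit}}

Let $\mathbb C_d(\delta)=\sum_j\{\rho(e_j-\delta_j)-\rho(e_j)\}$, so that
$\mathbb C_0(\delta)=-\psi'\delta+\sum_jR_j(\delta_j)$. Let
$\bar e=\max_{j,d}|e_j-u_j|\prec T^{-1}$. The derivative of
$\rho(e-v)-\rho(e)$ in $e$ is at most $\ind(|e|\le|v|)$ in absolute value.
Hence
\begin{equation}\label{eq:eu}
 |\{\rho(e_j-v)-\rho(e_j)\}-\{\rho(u_j-v)-\rho(u_j)\}|
 \le\bar e\,\ind(|u_j|\le|v|+\bar e).
\end{equation}
Fix a small $\epsilon>0$.

\emph{Step 1: the $\ell^1$ norm.} Consider the $\delta\in\cA$ with
$\norm\delta_1=T^{3/2+\epsilon}$. By Lemmas~\ref{l:add}(i) and
\ref{l:dep}(ii), (iv) and by \eqref{eq:eu},
$\mathbb C_d(\delta)=\sum_j\E R_j(\delta_j)+O_\prec(T^{1+\epsilon})$
uniformly. The density of $u_j$ is at least $c/2$ near zero, so
$\E R_j(v)\ge cH(|v|)$, where $H$ is the convex function with $H(0)=0$ and
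$H'(v)=\min(v,1)$. By Jensen's inequality,
$\sum_j\E R_j(\delta_j)\ge cNH(\norm\delta_1/N)\ge cT^{1+2\epsilon}$. So
$\mathbb C_d$ is positive on this sphere with probability tending to one.
Since it is convex and vanishes at zero, all its minimisers lie inside.

\emph{Step 2: the maximum norm.} Write a minimiser as $W\theta$ with
$\norm\theta_1\prec T^{1/2}$, and let $\lambda=T^{-1/4+\epsilon}$. Suppose that
$\theta_L>3\lambda$ for a line $L$. By Lemma~\ref{l:dep}(ii), at least
$\tau|L|+cT\lambda$ of its cells have $u_j\le\lambda$. Each has a negative
residual unless the other line through it has an effect below $-\lambda$.
There are at most $\norm\theta_1/\lambda=o_p(T\lambda)$ such lines. So $L$ has
more than $\tau|L|$ negative residuals, which contradicts optimality in
$\theta_L$. The case $\theta_L<-3\lambda$ is symmetric. The events used do not
depend on $L$ or $d$.

\emph{Step 3: linear approximation.} Lemmas~\ref{l:add} and~\ref{l:dep} give
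$\norm{P\psi}_\infty\prec T^{-1/2}$ and
$\E\norm{P\psi}^2\le C\norm P_{\rm F}^2=O(T)$. Thus $P\psi$ and all minimisers
lie in $\cA(T^{1/2+\epsilon},\kappa)$ with probability tending to one. We have
$\E R_j(v)=f_jv^2/2+O(|v|^3)$. On this set, Lemma~\ref{l:dep}(iv) and
\eqref{eq:eu} therefore give
\[
 \mathbb C_d(\delta)=\tfrac12(\delta-P\psi)'F(\delta-P\psi)-\tfrac12\psi'P\psi
 +O(\kappa\norm\delta^2)+O_\prec(T^{1+\epsilon}\kappa^{1/2}).
\]
Comparing the value at a minimiser with that at $P\psi$ completes the
proof.\qed

\subsection{Proof of Lemma~\ref{l:stein}}

\emph{Step 1: the second-order Stein identity.} Let $\tilde\pi$ be a positive
$C^2$ density on $\R^N$, and put $\tilde s=\nabla\log\tilde\pi$ and
$\tilde H=\nabla^2\log\tilde\pi$. For a locally Lipschitz vector field $X$, let
$\mathsf DX=\operatorname{div}X+\tilde s'X$. If $X$, $\nabla X$ and
$\tilde s'X$ are square integrable and $X'\tilde HX$ is integrable, then
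\begin{equation}\label{eq:stein}
 \E(\mathsf DX)^2=\E\tr\{(\nabla X)^2\}-\E X'\tilde HX.
\end{equation}
Indeed, for smooth $X$ with compact support,
$\E(\phi\,\mathsf DX)=-\E X'\nabla\phi$ for every $C^1$ function $\phi$, and
$\partial_k\mathsf DX=\mathsf D(\partial_kX)+(\tilde HX)_k$. Apply the first
relation with $\phi=\mathsf DX$, substitute the second, and apply the first
again. Mollification extends \eqref{eq:stein} to Lipschitz fields with compact
support. Multiplying by cut-off functions whose gradients tend to zero
uniformly gives the general case.

\emph{Step 2: change of variables.} Given $\cV$, $e=(I-J_d)u$ plus a constant,
where $(J_d)_{jk}=J_{jk}'d$ and $J_{jj}=0$. For large $T$, the matrix
$A=(I-J_d)^{-1}$ exists, and the absolute row and column sums of $A-I$ are
$O(T^{-1})$. So $e$ has a positive $C^2$ density $\tilde\pi$ given $\cV$, with
$\tilde s=A's$ and $\tilde H=A'(\nabla^2\log\pi)A$. The matrix
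$\tilde J_{jk}=\partial z_j/\partial e_k$ has bounded absolute row and column
sums, and $\tilde J_{jj}=O(T^{-1})$. Hence
\begin{equation}\label{eq:omega}
 \tilde\omega_j:=\tilde J_{jj}+z_j\tilde s_j=\omega_j+O_\prec(T^{-1}).
\end{equation}

\emph{Step 3: the vector field.} Let $\bar\delta_j$ be $\hd_j$ clipped to
$[-\kappa,\kappa]$, and put
\[
 \varphi_j=\rho(e_j-\bar\delta_j)-\rho(e_j),\qquad X_j=z_j\varphi_j.
\]
Then $|\varphi_j|\le\kappa$, and $|\partial\varphi_j/\partial e_k|\le2$ by
Lemma~\ref{l:basic}(iii). Write $\nabla X=B^{(1)}+B^{(2)}$, where
$B^{(1)}_{jk}=\tilde J_{jk}\varphi_j$ and
$B^{(2)}_{jk}=z_j\partial\varphi_j/\partial e_k$. The terms of
$\tr\{(\nabla X)^2\}$ that involve $B^{(1)}$ are at most
$C\kappa\sum_j(1+|z_j|)$ in absolute value.

For $k\ne j$, $B^{(2)}_{jk}\ne0$ requires $k\in\hT$, because $\hd$ depends
locally only on $e_{\hT}$. It also requires $j\notin\hT$, because otherwise
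$\hd_j=e_j$ and $\varphi_j$ depends only on $e_j$. Hence
$B^{(2)}_{jk}B^{(2)}_{kj}=0$ for $k\ne j$. On the diagonal,
$\partial\varphi_j/\partial e_j=0$ when $|e_j|>\kappa$, whether or not
$j\in\hT$. Thus $\tr\{(B^{(2)})^2\}\le4\sum_jz_j^2\ind(|e_j|\le\kappa)$, which
has mean $O(N\kappa)$ by Lemma~\ref{l:dens}. Finally,
$|X'\tilde HX|\le C\kappa^2\max_jz_j^2\sum_kM_k$. Applying \eqref{eq:stein}
given $\cV$ and taking expectations, we obtain
$\E(\mathsf DX)^2=O(N\kappa)=o(T^2)$.

By Lemma~\ref{l:fit}, $\norm\hd_\infty<\kappa$ with probability tending to
one. In that case
$\partial\varphi_j/\partial e_j=a_j\ind(j\notin\hT)-\psi(e_j)$. The sum in the
lemma therefore equals $-\sum_j\tilde\omega_j\varphi_j+o_p(T)$. By
\eqref{eq:omega}, replacing $\tilde\omega_j$ by $\omega_j$ costs
$O_\prec(T^{-1}\norm\hd_1)=o_p(T)$. By \eqref{eq:eu}, replacing $e_j$ by $u_j$
in $\varphi_j$ costs $O_\prec(T^{-1}N\kappa)=o_p(T)$. So the sum equals
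\begin{equation}\label{eq:lip}
 \sum_j\omega_j\psi_j\hd_j-\sum_j\omega_jR_j(\hd_j)+o_p(T).
\end{equation}

\emph{Step 4: evaluation.} Lemma~\ref{l:dens} gives
\begin{equation}\label{eq:ibp}
 \E\omega_j\psi_j=-m_j,\qquad \E\omega_j\psi_j^2=(1-2\tau)m_j,\qquad
 \E\omega_j\psi_j\psi_k=-\zeta_{jk}\quad(k\ne j),
\end{equation}
and
\[
 \E\omega_jR_j(v)=\int_0^v\E[z_j\{q_j(w)-q_j(0)\}]\,dw
 =\tfrac12c_jv^2+O(|v|^{5/2}).
\]
Put $\chi_j=\omega_j\psi_j+m_j$. Since $W'm=0$, the first sum in
\eqref{eq:lip} is $\chi'\hd$. Moreover,
\[
 \chi'(\hd-P\psi)=(FP\chi)'(\hd-P\psi)=o_p(T),
\]
by Lemma~\ref{l:fit} and because $\E\norm{P\chi}^2=O(T)$. By
Lemmas~\ref{l:dep}(iv) and~\ref{l:fit}, the second sum is
$\frac12\sum_jc_j\hd_j^2+o_p(T)=\frac12\sum_jc_j(P\psi)_j^2+o_p(T)$. So
\eqref{eq:lip} equals
\[
 \chi'P\psi-\tfrac12\psi'P\operatorname{diag}(c_j)P\psi+o_p(T).
\]
Both matrices have squared Frobenius norm $O(T)$. By Lemma~\ref{l:dep}(iii),
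both quadratic forms are within $o_p(T)$ of their means.

By \eqref{eq:ibp} and Lemmas~\ref{l:add}(iii) and~\ref{l:dep}(i),
\[
 \E\chi'P\psi=\sum_L\frac1{F_L}\Bigl\{(1-2\tau)\sum_{j\in L}m_j
 -\sum_{j,k\in L,\ j\ne k}\zeta_{jk}\Bigr\}+O(1),
\]
and $\sum_{j\in L}m_j=0$. Next, $(P\psi)_j$ equals
$\sum_{L\ni j}F_L^{-1}\sum_{k\in L}\psi_k$ up to a term of $L^2$ norm
$O(T^{-1})$, and a row sum and a column sum of $\psi$ have covariance $O(1)$.
Hence $\E(P\psi)_j^2=\sum_{L\ni j}V_L/F_L^2+O(T^{-3/2})$. Adding the two means
gives $b+O(T^{1/2})$.\qed

\subsection{Proof of Lemma~\ref{l:tree}}

Put
\[
 \epsilon=1/1000,\qquad \ell=T^{-1/20},\qquad \vartheta=T^\epsilon\ell,\qquad
 D=C_1T\kappa,
\]
with $C_1$ large. Note that $D=o(\vartheta T\ell^2)$. Let $G$ be the graph of
cells with $|e_j|\le\ell$, and let $\mathcal C$ be generated by $\cV$, $G$ and
the $e_j$ outside $G$. Given $\mathcal C$, the vector $e_G$ has a density
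proportional to $\tilde\pi$ on the cube $[-\ell,\ell]^G$. Let $z^\circ_j$ be the
value of $z_j$ when $e_G$ is set to zero. It is $\mathcal C$-measurable, and
$|z_j-z_j^\circ|\le C\ell$. Degrees $\deg(v)$, and the number
$\deg(v,v')$ of common neighbours of two vertices, refer to $G$.

A \emph{pattern} is an element $\sigma$ of $\{+,-,0\}^G$. It is
\emph{balanced} if both of the following hold:
\begin{itemize}
\item each vertex $v$ has $(\frac12\pm\vartheta)\deg(v)$ edges of each sign;
\item any two distinct vertices $v,v'$ on the same side have
$(\frac14\pm\vartheta)\deg(v,v')$ common neighbours $w$ with $\sigma_{vw}=+$
and $\sigma_{v'w}=-$.
\end{itemize}
Here $\pm\vartheta$ denotes an error of at most $\vartheta$. A tree is
\emph{light} if all its degrees are at most $D$.

\emph{Step 1: typical events.} With probability tending to one:
\begin{enumerate}[label=(E\arabic*)]
\item $|z_j^\circ|\le T^\epsilon$ for all $j$, and
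$|\partial_j\log\tilde\pi|\le T^\epsilon$ on the whole cube;
\item $cT\ell\le\deg(v)\le CT\ell$, and $\deg(v,v')\ge cT\ell^2$ for vertices
on the same side;
\item $|\sum_{j\in G,\,j\ni v}z_j^\circ|\le\vartheta T\ell$ for every $v$;
\item $\norm\hd_\infty\le\kappa$, the tree $\hT$ is light and lies in $G$, and
the pattern of signs of $e_j-\hd_j$ on $G$ is balanced.
\end{enumerate}
Indeed, two points of the cube correspond to vectors $u$ within
$C\ell<\epsilon_0$ of each other, so (E1) follows from $\max_jM_j\prec1$. Let
$I$ and $I'$ each be $(0,\ell]$ or $[-\ell,0)$. Lemma~\ref{l:dens} gives
\begin{gather*}
 \Prb(u_j\in I)=\ell\{f_j+O(\ell)\},\qquad
 \Prb(u_j\in I,u_k\in I')=\ell^2\{f_{jk}(0,0)+o(\vartheta)\},\\
 \E z_j\ind(|u_j|\le\ell)=2\ell m_j+O(\ell^2).
\end{gather*}
By Lemma~\ref{l:dep}(ii), the corresponding sums along lines, or pairs of
parallel lines, are within $O_\prec(T^{1/2})$ of their means. By
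Lemma~\ref{l:fit}, passing from $u_j$ to $e_j$ and $e_j-\hd_j$ affects only
cells with $u_j$ within $2\kappa$ of $0$ or $\pm\ell$. Each line has at most
$D$ such cells, and they include the cells of $\hT$. Together with
Assumptions~\ref{a:design} and~\ref{a:nondeg} and $W'm=0$, this proves
(E2)--(E4).

The events (E1)--(E3) are $\mathcal C$-measurable. From now on we condition on
$\mathcal C$ and assume that they hold.

\emph{Step 2: the law of the basic solution.} For a spanning tree $\cT$ of $G$,
let $\Sigma(\cT)$ be the set of patterns that vanish exactly on $\cT$ and have
\[
 n_v(\cT)-\#\{j\ni v:e_j<-\ell\}
\]
minus signs at each $v$. For $\delta\in\cA$ with $\norm\delta_\infty\le\kappa$,
let $I(\delta,\sigma)$ be the integral of the conditional density of $e_G$ over
the box
\[
 \{e_G\in[-\ell,\ell]^G:\ \operatorname{sign}(e_j-\delta_j)=\sigma_j\text{ for all }j\in G\},
\]
with respect to the coordinates where $\sigma_j\ne0$. Write $\delta=W\theta$
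with $\theta_o=0$. The map $\theta\mapsto\delta_\cT$ has determinant $\pm1$ for
every spanning tree. By Lemma~\ref{l:basic}(i), the conditional probability
that $\hT=\cT$, that the pattern is $\sigma$ and that the fit lies in
$d\theta$ is therefore
\begin{equation}\label{eq:law}
 I(\delta,\sigma)\,\ind\{\sigma\in\Sigma(\cT)\}\,d\theta.
\end{equation}
If $\sigma$ and $\sigma'$ both have $n+T-1$ zeros and differ in $k$ places,
then
\begin{equation}\label{eq:ratio}
 I(\delta,\sigma)\le e^{C\vartheta k}I(\delta,\sigma').
\end{equation}
To see this, note that the two boxes have equally many sides, of lengths
$\ell+O(\kappa)$, so their volumes agree within a factor $e^{Ck\kappa/\ell}$.
Uniform points of the two boxes can be coupled to differ in only $k$
coordinates, each by at most $2\ell$, and (E1) bounds the ratio of the
densities.

\emph{Step 3: exchanging trees.} We claim that, for light spanning trees $\cT$
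and $\cT'$ of $G$,
\begin{equation}\label{eq:switch}
 \sum_{\sigma\in\Sigma(\cT)\text{ balanced}}I(\delta,\sigma)
 \le e^{C\vartheta T}\sum_{\sigma'\in\Sigma(\cT')}I(\delta,\sigma').
\end{equation}
Fix a bijection between $\cT\setminus\cT'$ and $\cT'\setminus\cT$, and exchange
the entries of $\sigma$ along it. This gives, injectively, a pattern $\sigma^0$
that vanishes exactly on $\cT'$. Its number of minus signs at $v$ falls short of
that required by $\Sigma(\cT')$ by an integer $\Delta_v$, with
$|\Delta_v|\le C\{\deg_\cT(v)+\deg_{\cT'}(v)\}$. So
$\norm\Delta_\infty\le CD$ and $\norm\Delta_1\le CT$. The vector $\Delta$ has
equal totals over rows and columns. It is determined by the entries of
$\sigma^0$ on $\cT\setminus\cT'$, which we do not change again.

Orient each edge of $G\setminus(\cT\cup\cT')$ from row to column if its sign is
$-$, and from column to row otherwise. We must raise the out-degree of each $v$
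by $\varsigma_v\Delta_v$, and these numbers sum to zero. Reversing a directed
path from $v$ to $v'$ moves one unit of out-degree from $v$ to $v'$. It
therefore suffices to reverse one path for each entry of a list of at most $CT$
pairs $(v,v')$. The list is a fixed function of $\Delta$, and each vertex occurs
in it at most $CD$ times. We choose and reverse the paths in turn, at random:
\begin{itemize}
\item if $v$ and $v'$ are on the same side, choose uniformly a directed path of
length two from $v$ to $v'$;
\item otherwise, choose uniformly an edge $v\to w$ with $w\ne v'$, and then
uniformly a directed path of length two from $w$ to $v'$ that avoids $v$.
\end{itemize}
The run \emph{fails}, and stops, if some vertex is used more than $D$ times as
an interior vertex.

Until then, only $O(D)=o(\vartheta T\ell^2)$ edges at each vertex have been
removed or changed, so the counts stay balanced with $2\vartheta$ in place of
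$\vartheta$. In particular, the required choices exist, and each step uses a
given vertex in its interior with conditional probability at most
$C/(T\ell^2)$. The expected total for a vertex is $O(\ell^{-2})=o(D)$. By the
Chernoff bound, the run fails with probability at most $1/2$. A successful run
ends at some $\sigma'\in\Sigma(\cT')$ that differs from $\sigma$ in at most $CT$
places.

Now define a backward procedure started at $\sigma'$. It reads $\Delta$ from
the entries on $\cT\setminus\cT'$, goes through the list in the opposite order,
and applies the same rules with all arrows reversed, stopping if no choice is
available. Along a successful run, the forward probability of each chosen path
and the backward probability of undoing it both equal $1+O(\vartheta)$ times
\[
 \frac4{\deg(v,v')}\qquad\text{or}\qquad\frac8{\deg(v)\deg(w,v')},
\]
according to the case. So the forward probability of the run is at most
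$e^{C\vartheta T}$ times its backward probability. The end point $\sigma'$ and
the backward run determine $\sigma$, and the backward probabilities from each
$\sigma'$ sum to at most one. Multiply by \eqref{eq:ratio} and sum over
$\sigma$ and the successful runs. This gives \eqref{eq:switch}.

By \eqref{eq:law}, the sums on the right of \eqref{eq:switch}, integrated over
$\theta$ and added over $\cT'$, total at most one. Averaging over light $\cT'$
therefore yields, for every $\cT$,
\begin{equation}\label{eq:unif}
 \Prb\{\hT=\cT,\ \text{(E4)}\mid\mathcal C\}
 \le e^{C\vartheta T}\big/\#\{\text{light spanning trees of }G\}.
\end{equation}

\emph{Step 4: comparison with independent choices.} Under a law $\Q$, let each
vertex $v\ne o$ choose an edge $j(v)$ of $G$ at $v$, uniformly and
independently. Spanning trees correspond to the choices without cycles, and all
have the same probability. Let $\lambda$ range over the eigenvalues of the
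simple random walk on $G$. By the matrix-tree theorem,
\[
 \Q(\text{tree})=\frac{\deg(o)}{\sum_v\deg(v)}\prod_{\lambda\ne1}(1-\lambda).
\]
By (E2), the two-step transition probabilities between vertices on the same
side are at least $c/T$. So $\pm1$ are simple eigenvalues, and the others
satisfy $\lambda^2\le1-c$. The spectrum is symmetric about zero, and
$\sum\lambda^2$, the trace of the two-step matrix, is at most $C/\ell$. Hence
$\Q(\text{tree})\ge e^{-C/\ell}$.

The number of vertices that choose a given vertex is a sum of independent
indicators with bounded mean. So some degree exceeds $D$ with probability at
most $CTe^{-cD}$, and $\Q(\text{light tree})\ge e^{-C/\ell}$. With
\eqref{eq:unif}, this gives, for every set $\mathcal B$ of choices,
\begin{equation}\label{eq:compare}
 \Prb\{\hT\in\mathcal B,\ \text{(E4)}\mid\mathcal C\}
 \le e^{C\vartheta T}\,\Q(\mathcal B).
\end{equation}

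\emph{Step 5: concentration.} For any choice of edges, the \emph{orbit} of a
vertex is the path obtained by following the chosen edges. Let $S_v$ be the set
of vertices whose orbit contains $v$, including $v$ itself. For trees this
agrees with the earlier definition. With $k_T=T^{1/100}$, put
\[
 Z=\sum_{v\ne o}z^\circ_{j(v)}\,\bar a(v,S_v)\ind(|S_v|\le k_T),\qquad
 U=\#\{v\ne o:|S_v|>k_T\}.
\]
The set $S_v$ does not depend on $j(v)$. So (E2) and (E3) give
$|\E_\Q Z|\le C\vartheta T$.

We next show that $\E_\Q U\le CT/\sqrt{k_T}$. Mark each vertex independently
with probability $1/k_T$. A vertex with $|S_v|>k_T$ lies on the orbit of a
marked vertex with probability at least $1-e^{-1}$, so it suffices to bound the
expected size of the union of these orbits. Reveal them one at a time, stopping
each when it reaches the root or a vertex already visited. Suppose that
$T/\sqrt{k_T}$ rows have been visited. From each new row, the orbit then stops
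within two steps with probability at least $c/\sqrt{k_T}$, by the two-step bound
of Step~4. Each marked vertex thus adds on average at most $C\sqrt{k_T}$ further
rows, and there are on average $O(T/k_T)$ marked vertices. The visited columns
are at most as many as the visited rows and the marked vertices together. This
proves the bound.

Changing $j(w)$ changes $S_v$ only for $v$ on the old or the new orbit of $w$.
If $v$ is the $k$th vertex after $w$ on either orbit, then $|S_v|\ge k$ both
before and after the change. So at most $2k_T+1$ terms of $Z$ and of $U$ change.
A function of $n'$ independent variables that changes by at most $B$ with each
of them deviates from its mean by more than $t$ with probability at most
$2\exp\{-2t^2/(n'B^2)\}$ (McDiarmid, 1989). Taking $B=Ck_TT^\epsilon$, we get
\[
 \Q\bigl(|Z|+U>CT^{1-1/200}\bigr)\le4\exp(-cT^{1-3/100-2\epsilon}).
\]
Since $\vartheta T=T^{1-1/20+\epsilon}=o(T^{1-3/100-2\epsilon})$,
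\eqref{eq:compare} and Step~1 show that $|Z|+U\le CT^{1-1/200}$ for $\hT$, with
probability tending to one. By Lemma~\ref{l:basic}(ii),
\[
 \Bigl|\sum_{j\in\hT}z_ja_j\Bigr|\le|Z|+T^\epsilon U+C\ell T=o_p(T).
\]
This proves the lemma.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Step 1: the score.} Since $x-z$ is additive, $\widehat\beta-\beta_0$
minimises the convex function
$\mathbb M(d)=\min_{\delta\in\cA}\sum_j\rho(e_j(d)-\delta_j)$. By duality,
$-S(d)$ is a subgradient of $\mathbb M$ at $d$, where $S(d)=\sum_jz_ja_j$. Let
$d=\theta/\sqrt N$ for a fixed $\theta\in\R^p$. By Lemma~\ref{l:dens},
$z_j\{\psi(e_j)-\psi_j\}$ has mean $-\E\{q_j(0)z_jz_j'\}d+O(\norm d^2)$ and
second moment $O(\norm d)$. By Lemma~\ref{l:dep}(ii), the sum of these variables
is $-N\Gamma d+o_p(T)$. So \eqref{eq:split} and Lemmas~\ref{l:stein}
and~\ref{l:tree} give
\[
 N^{-1/2}S(\theta/\sqrt N)=\Xi-\Gamma\theta+o_p(1),\qquad
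 \Xi=N^{-1/2}\Bigl(\sum_jz_j\psi_j+b\Bigr)=O_p(1).
\]

\emph{Step 2: convexity.} The increment of a convex function along a segment
lies between the lower and upper Riemann sums of its subgradients. Apply Step~1
at the points $k\theta/k_0$, $0\le k\le k_0$, and then let $k_0\to\infty$. This
gives, for each $\theta$,
\[
 \mathbb M(\theta/\sqrt N)-\mathbb M(0)
 =-\theta'\Xi+\tfrac12\theta'\Gamma\theta+o_p(1).
\]
By the Basic Corollary of Hjort and Pollard (1993), if convex random functions
have such a pointwise expansion, with a fixed positive definite matrix and a
stochastically bounded linear coefficient, then their minimisers are within
$o_p(1)$ of the minimiser of the quadratic. Applying it along subsequences on
which $\Gamma$ converges proves \eqref{eq:expansion}.

\emph{Step 3: normality.} Fix $v\ne0$, and replace $v'z_j\psi_j$ by its coupled
version $\xi_j$ from the proof of Lemma~\ref{l:dep}. The sum of the $\xi_j$ has
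variance $\sigma_N^2=Nv'\Lambda v+o(1)$, and their dependency graph has degrees
below $k=(\log T)^C$. The Wasserstein distance between the standardised sum and
the standard normal law is at most
\[
 C\Bigl\{k^2\sigma_N^{-3}\sum_j\E|\xi_j|^3
 +k^{3/2}\sigma_N^{-2}\Bigl(\sum_j\E\xi_j^4\Bigr)^{1/2}\Bigr\}
\]
(Ross, 2011, Section~3.2), which tends to zero. Along any subsequence on which
$\Gamma$, $\Lambda$ and $b/\sqrt N$ converge, the Cram\'er--Wold device gives a
non-degenerate normal limit, and hence convergence in $d_{\rm K}$. Every
subsequence has a further one of this kind.\qed

\subsection{Proof of Theorem~\ref{thm:oneway}}

Now $P_{jk}=1/F_L$ if $j$ and $k$ lie in the same row $L$, and $P_{jk}=0$
otherwise. On the row $L$, let $\hd$ be the $(\lfloor\tau|L|\rfloor+1)$th order
statistic of the $e_j$, and let $\hT$ contain the cell that attains it. The dual
variable of that cell is the constant
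$\bar a_L=\tau-\tau|L|+\lfloor\tau|L|\rfloor$. Lemmas~\ref{l:add}, \ref{l:dep},
\ref{l:fit} and~\ref{l:stein} hold by the same proofs, with the columns omitted.
Only Lemma~\ref{l:tree} needs another argument.

Write $\bar a_j=\bar a_L$ for $j\in L$, and apply \eqref{eq:stein} to
$X_j=\bar a_jz_j\bar\delta_j$. The terms involving $\tilde J$ and $\tilde H$ are
bounded as before. The derivative $\partial\bar\delta_j/\partial e_k$ is
non-zero only if $k$ is the cell of $\hT$ in the row of $j$, so the remaining
part of the trace is at most $n\max_jz_j^2$. Hence $\mathsf DX=o_p(T)$. By
\eqref{eq:omega} and the argument of Step~4 in the proof of
Lemma~\ref{l:stein},
\[
 \sum_{j\in\hT}z_ja_j=-\sum_j\bar a_j\omega_j\hd_j+o_p(T)
 =-\sum_{j,k}\bar a_jP_{jk}\E\omega_j\psi_k+o_p(T).
\]
Here $\E\omega_j=0$, and $\E\omega_j\psi_k=-m_j\ind(k=j)$ by
Lemma~\ref{l:dens}. The last sum is therefore
$-\sum_L\bar a_LF_L^{-1}\sum_{j\in L}m_j=0$. The proofs of
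Theorems~\ref{thm:main} and~\ref{thm:feasible} now apply unchanged.\qed

\section{Proof of Theorem~\ref{thm:feasible}}

All bounds are uniform over lines. By Theorem~\ref{thm:main},
$\widehat\beta-\beta_0=O_p(T^{-1})$, so Lemma~\ref{l:fit} gives
$\widehat u_j-u_j\prec T^{-1/4}$. Replacing the residuals by the errors
therefore changes $K_j$ by $O_\prec(h^{-2}T^{-1/4})$ and $\dot K_j$ by
$O_\prec(h^{-3}T^{-1/4})$. It changes $\widehat\psi_j$ in $O_\prec(T\kappa)$
cells of each line. Since $\nu<1/12$ and each cell has at most $(\log T)^C$
neighbours, these changes are $O_\prec(T^{1-c})$ in each line sum considered
below.

Let $\xi$ be $\cG_j$-measurable with bounded moments. With the errors in place
of the residuals, Lemma~\ref{l:dens} and the symmetry of $K$ give
\begin{gather*}
 \E K_j\xi=\E q_j(0)\xi+O(h^{3/2}),\qquad
 \E\dot K_j\xi=\E q_j'(0)\xi+O(h^{1/2}),\\
 \E K_jK_k=f_{jk}(0,0)+o(1)\quad(k\ne j).
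\end{gather*}
By Lemma~\ref{l:dep}(ii), the line sums are within $O_\prec(h^{-2}T^{1/2})$ of
their means. Hence $\widehat F_L=F_L+o_p(T)$, and the weights $K_j$ satisfy the
conditions of Lemma~\ref{l:add}(ii) with probability tending to one. The additive
array $\widehat\mu-\mu$ has weighted line sums $\sum_{j\in L}K_jz_j$, and
$W'm=0$. That lemma therefore gives
\[
 \widehat z_j-z_j\prec h^{3/2}+h^{-2}T^{-1/4}.
\]
We have $\sum_{j\in L}K_j\prec T$ and $\sum_{j\in L}|\dot K_j|\prec T/h$. So
replacing $\widehat z_j$ by $z_j$ also changes each line sum by
$O_\prec(T^{1-c})$.

Finally, by Lemma~\ref{l:dep}(i) and \eqref{eq:ibp}, dropping the pairs with
$|j-k|>r$ changes $V_L$ and $\sum_{j,k\in L,\,j\ne k}\zeta_{jk}$ by $o(T)$, and
$\Lambda$ by $o(1)$. Thus each term of $\widehat b$ is $b_L+o_p(1)$, uniformly
in $L$, and $\widehat\Gamma$ and $\widehat\Lambda$ are consistent.
Theorem~\ref{thm:main} and Slutsky's lemma give the last claim.\qed

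\section{Proofs for Section~\ref{sec:examples}}

\subsection{Proof of Proposition~\ref{prop:examples}}

(i) Let individuals be infinitely far apart, and let $\cV$ be generated by the
$w_{it}$ and $y_{i0}$. Up to a $\cV$-measurable term,
$y_{i,t-1}=\sum_{k=1}^{t-1}\beta_{01}^{k-1}u_{i,t-k}$. This gives
Assumption~\ref{a:smooth}(a) and, since $\sigma_{it}\le C$, the moments of
$x_{it}$. Next, $\log\pi=\sum_{i,t}l_{it}(u_{it},y_{i,t-1})$, where
\[
 l_{it}(u,y)=\log g_{it}\{u/\sigma_{it}(y,w_{it})\}-\log\sigma_{it}(y,w_{it}).
\]
The first and second derivatives of $l_{it}$ are at most $C(1+u^2)$ in absolute
value. By the chain rule,
$M_{it}\le\norm{x_{it}}+C\sum_{k\ge0}\varrho^k(1+u_{i,t+k}^2)$, which gives (b).

Take $\eta_{i0}=y_{i0}$ and $\eta_{it}=(w_{it},\varepsilon_{it})$. While two
paths use the same innovations, the expected distance between their outcomes
shrinks by the factor $\varrho$ in each period. After the replacement in
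Assumption~\ref{a:dep}, the outcomes within $r/2$ periods of $t$ therefore change
by $O(\varrho^{r/2})$ in $L^1$. The score $s_{it}$ is a geometrically weighted sum
of first derivatives of the $l_{i,t+k}$. For given $\varepsilon_{i,t+k}$, each is
Lipschitz in $y_{i,t+k-1}$ with constant $C(1+\varepsilon_{i,t+k}^2)$. Splitting
the sum at $k=r/2$ gives Assumption~\ref{a:dep}, with a larger $\varrho<1$. Given
the past and $w_{it}$, the density of $u_{it}$ is at least $c$ on a fixed
neighbourhood of zero, which gives the density bounds.

(ii) Take $\cV=\sigma(x)$, $J=0$ and $\eta_j=(x_j,\xi_j)$, and write
$\sigma_j=\sigma_j(x_j)$. Then $s_j=-\{(B^{-1})'\xi\}_j/\sigma_j$, and the Hessian
of $\log\pi$ has entries $-\{(BB')^{-1}\}_{jk}/(\sigma_j\sigma_k)$. The decay of
$B$ and $B^{-1}$ gives Assumptions~\ref{a:smooth} and~\ref{a:dep}. It also keeps
the eigenvalues of $BB'$ in $[c,C]$, which gives the density bounds.\qed

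\subsection{Proof of Corollary~\ref{cor:nickell}}

Here $q_j=g$. The array $\E y_{i,t-1}$ is additive up to a term of size
$O(|\beta_0|^{t-1})$, so $N^{-1}\sum_j(\E z_j)^2=O(T^{-1})$. Hence
\[
 \Gamma=\frac{g(0)\sigma^2}{1-\beta_0^2}+O(T^{-1}),\qquad
 \Lambda=\frac{\tau(1-\tau)\sigma^2}{1-\beta_0^2}+O(T^{-1}),
\]
where we use that the $z_j\psi_j$ are martingale differences. In particular,
Assumption~\ref{a:nondeg} holds. The line sums of $c_j=g'(0)\E z_j$ vanish by
\eqref{eq:orth}. For $j=(i,t)$ and $k=(i,t-l)$ with $l\ge1$, we have
$\zeta_{jk}=g(0)\beta_0^{l-1}\E\rho(u_{11})$, and all other $\zeta_{jk}$ vanish.
So $b_L=0$ for columns and $b_L=-\E\rho(u_{11})/(1-\beta_0)+O(T^{-1})$ for rows,
and Theorem~\ref{thm:main} gives the limit. For Gaussian errors, put
$\phi_\tau=\Phi'\{\Phi^{-1}(\tau)\}$. Then $\E\rho(u_{11})=\sigma\phi_\tau$ and
$g(0)=\phi_\tau/\sigma$.\qed

\section*{References}
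{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Adrian, T., F. Grinberg, N. Liang, S. Malik and J. Yu (2022). The term structure of growth-at-risk. \emph{American Economic Journal: Macroeconomics} 14, 283--323.
\item Arellano, M., A. Higgins and M. Weidner (2026). Quantile methods in large panels with fixed effects. arXiv:2610.38665.
\item Bell, T. and A. Frieze (2023). Solving a random asymmetric TSP exactly in quasi-polynomial time w.h.p. arXiv:2308.02946.
\item Bellec, P. C. and C.-H. Zhang (2021). Second-order Stein: SURE for SURE and other applications in high-dimensional inference. \emph{Annals of Statistics} 49, 1864--1903.
\item Chernozhukov, V., I. Fern\'andez-Val and M. Weidner (2024). Network and panel quantile effects via distribution regression. \emph{Journal of Econometrics} 240.
\item Chiang, H. D., A. F. Galvao, C.-M. Wei and W. B. Wu (2026). Two-way fixed-effects panel quantile regression. arXiv:2611.35144.
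\item Chiang, H. D. and W. B. Wu (2026). Bias correction and inference for panel quantile regression. arXiv:2610.36443.
\item Conley, T. G. (1999). GMM estimation with cross sectional dependence. \emph{Journal of Econometrics} 92, 1--45.
\item Dhaene, G. and K. Jochmans (2015). Split-panel jackknife estimation of fixed-effect models. \emph{Review of Economic Studies} 82, 991--1030.
\item Fern\'andez-Val, I. and M. Weidner (2016). Individual and time effects in nonlinear panel models with large $N$, $T$. \emph{Journal of Econometrics} 192, 291--312.
\item Franguridi, G., B. Gafarov and K. W\"uthrich (2020). Bias correction for quantile regression estimators. arXiv:2011.03073.
\item Galvao, A. F. (2011). Quantile regression for dynamic panel data with fixed effects. \emph{Journal of Econometrics} 164, 142--157.
\item Galvao, A. F., J. Gu and S. Volgushev (2020). On the unbiased asymptotic normality of quantile regression with fixed effects. \emph{Journal of Econometrics} 218, 178--215.
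\item Galvao, A. F. and K. Kato (2016). Smoothed quantile regression for panel data. \emph{Journal of Econometrics} 193, 92--112.
\item Hahn, J. and G. Kuersteiner (2011). Bias reduction for dynamic nonlinear panel models with fixed effects. \emph{Econometric Theory} 27, 1152--1191.
\item Hahn, J. and H. R. Moon (2006). Reducing bias of MLE in a dynamic panel model. \emph{Econometric Theory} 22, 499--512.
\item Hahn, J. and W. Newey (2004). Jackknife and analytical bias reduction for nonlinear panel models. \emph{Econometrica} 72, 1295--1319.
\item Hjort, N. L. and D. Pollard (1993). Asymptotics for minimisers of convex processes. arXiv:1107.3806.
\item Jenish, N. and I. R. Prucha (2012). On spatial processes and asymptotic inference under near-epoch dependence. \emph{Journal of Econometrics} 170, 178--190.
\item Kato, K., A. F. Galvao and G. V. Montes-Rojas (2012). Asymptotics for panel quantile regression models with individual effects. \emph{Journal of Econometrics} 170, 76--91.
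\item Knight, K. (1998). Limiting distributions for $L_1$ regression estimators under general conditions. \emph{Annals of Statistics} 26, 755--770.
\item Koenker, R. (2004). Quantile regression for longitudinal data. \emph{Journal of Multivariate Analysis} 91, 74--89.
\item Koenker, R. and G. Bassett (1978). Regression quantiles. \emph{Econometrica} 46, 33--50.
\item Ledoux, M. and M. Talagrand (1991). \emph{Probability in Banach Spaces}. Springer.
\item McDiarmid, C. (1989). On the method of bounded differences. In \emph{Surveys in Combinatorics}, 148--188. Cambridge University Press.
\item McKay, B. D. (1984). Asymptotics for 0--1 matrices with prescribed line sums. In \emph{Enumeration and Design}, 225--238. Academic Press.
\item Neyman, J. and E. L. Scott (1948). Consistent estimates based on partially consistent observations. \emph{Econometrica} 16, 1--32.
\item Nickell, S. (1981). Biases in dynamic models with fixed effects. \emph{Econometrica} 49, 1417--1426.
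\item Ross, N. (2011). Fundamentals of Stein's method. \emph{Probability Surveys} 8, 210--293.
\item Stein, C. M. (1981). Estimation of the mean of a multivariate normal distribution. \emph{Annals of Statistics} 9, 1135--1151.
\item Wu, W. B. (2005). Nonlinear system theory: another look at dependence. \emph{Proceedings of the National Academy of Sciences} 102, 14150--14154.
\end{list}}

\end{document}
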